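\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{assump}{Assumption}
\renewcommand{\theassump}{M\arabic{assump}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hth}{\widehat{\theta}}
\newcommand{\CREDO}{\ensuremath{\mathcal{CREDO}}}
\newcommand{\GRADE}{\ensuremath{\mathcal{GRADE}}}

\title{Sharp Communication Trade-offs for Distributed Recursive Estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how often the nodes of a network must transmit in order to maintain accurate estimates of a vector parameter from streaming linear observations. Sahu, Jakovetic and Kar obtained the mean square error (MSE) rate $\Theta(1/t)$ with $\C_t=t^{1/2+\epsilon}$ transmissions per node. We give an estimator without a master node, in which only estimates are exchanged, that obtains this rate with $\C_t=\Theta(\log t)$. Its MSE thus decays exponentially in $\C_t$. It attains the centralized asymptotic covariance with any budget that grows faster than $\log t$. For Gaussian noise, no protocol improves on either statement. More generally, exceeding the centralized MSE by at most $\eta(t)/t$ costs $\Theta\big(\int_1^t ds/(s\log(1+\eta(s)))\big)$ transmissions. When $\eta\to0$ we find the exact leading constant on the complete graph, and the constant to within a factor $6$ on every connected graph. For non-redundant scalar sensors on the complete graph we find the exact trade-off curve for every constant $\eta$. The lower bounds allow interaction, randomization, unbounded messages and signaling by silence.
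\end{abstract}

\noindent\textbf{Keywords:} Distributed Estimation, Communication Complexity, Asymptotic Efficiency, Event-Triggered Sampling, Networks

\section{Introduction}

In many sensing systems, battery-powered devices each observe a different part of an unknown parameter. No device can identify the parameter alone and there is no coordinator, yet every device must hold a good estimate at all times. Radio use dominates the energy budget, so the number of transmissions is the natural measure of cost.

Sahu, Jakovetic and Kar \cite{SJK} asked which pairs of MSE rate and communication rate are achievable in this setting. Their algorithm \CREDO{} has MSE $\Theta(1/t)$ after $t$ samples per node, which is $\Theta(\C_t^{-2+\zeta})$ in terms of the per-node cost $\C_t$, for any $\zeta>0$. They prove a network-independent asymptotic covariance when the cost exponent exceeds $3/4$, and that covariance is in general larger than the centralized one. This paper answers their question with matching upper and lower bounds. We make three contributions.

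\medskip\noindent
We present \GRADE{} (Geometrically spaced Recursive Algorithm for Distributed Estimation). As in \CREDO, a node knows only its own sensing model and sends only its estimate. \GRADE{} has MSE $\Theta(1/t)$ at cost $\Theta(\log t)$. With any budget $\omega(\log t)$ it attains the centralized covariance and needs no tuning to the network. The noise needs only two moments.

\medskip\noindent
We find the order of the minimal cost, over all protocols, for the whole range of accuracies. It runs from $\log\log t$ for MSE $t^{-p}$ with $p<1$, to $t^{\delta}$ for an MSE within $t^{-1-\delta}$ of the centralized one. In particular, both communication rates of \GRADE{} are optimal.

\medskip\noindent
We identify leading constants. For asymptotically efficient estimation the constant is exact on the complete graph, for every sensing model. It is within a factor $6$ on every connected graph, whatever the number of nodes and the dimension. For non-redundant scalar sensors on the complete graph we obtain the full curve relating the constant in the $1/t$ MSE to the constant in the $\log t$ cost.

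\medskip\noindent
The upper bounds rest on a simple fact: a running average changes appreciably only when the sample size grows by a constant factor. The main difficulty is in the lower bounds, because a node that stays silent still conveys information. We reduce the network problem to one tracking problem per sender, and bound each of these by symmetrization and optimal stopping.

Section 2 gives the model and discusses earlier work. Section 3 describes the algorithms, Section 4 states the results, and Section 5 concludes. All proofs are in Appendix A.

\section{Problem Setup: Motivation and Preliminaries}

At times $t=1,2,\dots$, node $n\in\{1,\dots,N\}$ observes
\[
y_n(t)=H_n\theta+\gamma_n(t),
\]
where $\theta\in\R^M$ is unknown and $H_n\in\R^{M_n\times M}$. As in \cite{SJK}, $M_n<M$, so no node can identify $\theta$ alone.

\begin{assump}\label{m1}
The noises are independent across nodes and i.i.d.\ in time. They have mean zero and finite nonsingular covariances $\Sigma_n$.
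\end{assump}

\subsection{Motivation and Related Work}

Consensus+innovations estimators can be asymptotically efficient when the nodes transmit at every step \cite{KMP}. After \CREDO, event-triggered estimators \cite{He} and one-bit estimators \cite{Ke} were shown to converge with a transmission frequency that decays polynomially. These works trade convergence rate against cost within a given family of algorithms. We know of no lower bound for the problem of \cite{SJK} that covers all protocols.

A second line of work assumes a fusion center. There, efficiency with a vanishing transmission frequency is known for level-triggered sampling \cite{Fel} and for local stochastic gradient descent \cite{Li}. If accuracy is needed only at a fixed horizon, the number of rounds need not grow with the horizon \cite{Spi}. Our requirement of accuracy at all times excludes this. Updating at geometrically spaced times is a standard device in distributed stream monitoring \cite{CMY}, and we claim no novelty for it.

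Our sharp constants draw on the theory of remote estimation with a single sender. The threefold gain of threshold sampling over periodic sampling is due to \AA str\"om and Bernhardsson \cite{AB}. Majorization was used to handle informative silence in \cite{HMY,LM,Nay,GK}, and Lemma~\ref{track} applies that idea one coordinate at a time; see also \cite{Sol} for vector sources. The ellipsoids and the matrix equation \eqref{A} appear in Gobet and Landon \cite{GL} and in Henningsson \cite{Hen}, who also uses the quartic function of Lemma~\ref{stop}. The new content here is the optimal trade-off for a network of interacting nodes that estimate an unknown parameter.

\subsection{Preliminaries: Oracle and Distributed Estimation}

\textbf{Oracle estimation.} Put
\[
G_n=H_n^\top\Sigma_n^{-1}H_n,\qquad G=\sum_nG_n,\qquad u_n(t)=\frac1t\sum_{s\le t}H_n^\top\Sigma_n^{-1}y_n(s).
\]

\begin{assump}\label{m2}
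$G$ is invertible.
\end{assump}

An oracle holding all the data uses $\hth(t)=G^{-1}\sum_nu_n(t)$. This estimate is unbiased with covariance $G^{-1}/t$, which is the Cram\'er--Rao bound for Gaussian noise. Node $n$ contributes $Q_n=G^{-1}G_nG^{-1}$ to $G^{-1}=\sum_nQ_n$. Since $\operatorname{Cov}(u_n(s),u_n(t))=G_n/\max(s,t)$, we have the following property.
\begin{itemize}
\item[(O)] For $s<t$, the increment $u_n(t)-u_n(s)$ has mean zero and covariance $(1/s-1/t)G_n$. It is uncorrelated with $u_n(r)$ for every $r\ge t$, and hence with all later increments.
\end{itemize}

\noindent\textbf{Distributed estimation.} The nodes are the vertices of an undirected graph. Node $n$ has neighborhood $\Omega_n$ and degree $d_n$.

\begin{assump}\label{m3}
The graph is connected.
\end{assump}

In a \emph{protocol}, each node at each step either broadcasts a message of any length to its neighbors or stays silent. The choice and the message are measurable functions of the node's observations so far, the messages and silences it heard at earlier steps, and a common random seed independent of the data. After hearing the current step, node $n$ outputs $x_n(t)$. A protocol may depend on the graph and on all the $H_l$ and $\Sigma_l$.

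\medskip\noindent\textbf{Communication efficiency.} Fix a parameter set $\B\subseteq\R^M$. The cost of a protocol is
\[
\C_t=\max_n\sup_{\theta\in\B}\E_\theta\big[\text{number of transmissions of node $n$ up to time }t\big].
\]
The protocol \emph{attains $\eta$ on $\B$} if, for all $n$ and all large $t$,
\[
\sup_{\theta\in\B}\E_\theta\|x_n(t)-\theta\|^2\le\frac{\tr G^{-1}+\eta(t)}{t}.
\]
We call $\eta:[1,\infty)\to(0,\infty)$ \emph{admissible} if it is monotone and, for some $\beta\in(0,1)$,
\[
(s/t)^\beta\le\eta(t)/\eta(s)\le(t/s)^\beta\qquad(s\le t).
\]
This includes every power $t^\delta$ with $|\delta|<1$. Define
\[
\Phi_\eta(t)=\int_1^t\frac{ds}{s\log(1+\eta(s))}.
\]
For admissible $\eta$, both $\Phi_\eta(t)$ and $t\eta(t)$ increase to infinity.

\section{\GRADE: A communication optimal distributed recursive estimator}

Choose a nonincreasing admissible function $h$, and set
\[
t_1=1,\qquad t_{k+1}=t_k+\lceil t_kh(t_k)\rceil .
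\]
Node $n$ updates its running average $u_n(t)$ at every step. It also stores vectors $x_n^k,p_n^k\in\R^M$, with $x_n^0=p_n^0=0$. At time $t_k$ it computes
\begin{equation}\label{alg1}
x_n^k=x_n^{k-1}+(G_n+2d_nI)^{-1}\Big[\underbrace{u_n(t_k)-G_nx_n^{k-1}}_{\text{innovation}}-\underbrace{\sum_{l\in\Omega_n}(x_n^{k-1}-x_l^{k-1})}_{\text{consensus}}-p_n^{k-1}\Big].
\end{equation}
It then broadcasts $x_n^k$ and sets
\begin{equation}\label{alg2}
p_n^k=p_n^{k-1}+\sum_{l\in\Omega_n}(x_n^k-x_l^k).
\end{equation}
Its estimate is $x_n(t)=x_n^k$ for $t_k\le t<t_{k+1}$.

\begin{Remark}
Equations \eqref{alg1}--\eqref{alg2} are one step of the decentralized alternating direction method of multipliers \cite{Shi}, a method used for recursive least squares in \cite{MSG}. The vector $p_n$ lets the nodes reach exact agreement with constant gains. This is why one step per geometric epoch suffices.
\end{Remark}

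For the best constants, and for very low accuracies, we use two further protocols. Both send vectors in $\R^M$, and both use some global information.

\medskip\noindent\textbf{Tree protocol.} Fix a spanning tree and epoch times that are independent of the data. At an epoch time $s$, partial sums of the $u_l(s)$ are passed up the tree and $\hth(s)$ is passed down. This takes at most $2N$ steps and at most two transmissions per node. With $s$ the last epoch time not exceeding $t-2N$, node $n$ outputs $x_n(t)=\hth(s)+G^{-1}(u_n(t)-u_n(s))$. The epochs we use are eventually more than $2N$ apart, and the finitely many earlier ones are dropped.

\medskip\noindent\textbf{Threshold protocol (complete graph).} For $Q\succeq0$ with eigenvalues $q_i$, let $\alpha\ge0$ be the unique root of
\[
4\alpha=\sum_i\Big(\sqrt{\alpha^2+4q_i}-\alpha\Big).
\]
The matrix $A=\frac14\big((\alpha^2I+4Q)^{1/2}-\alpha I\big)$ has the same range as $Q$ and satisfies
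\begin{equation}\label{A}
\tr A=\alpha,\qquad 2\alpha A+4A^2=Q.
\end{equation}
Define $\kappa(Q)=\alpha^2$. Taking traces in \eqref{A} and using $0\le\tr A^2\le\alpha^2$ gives
\begin{equation}\label{kb}
\tfrac16\tr Q\le\kappa(Q)\le\tfrac12\tr Q .
\end{equation}
The left inequality is an equality in rank one, and $\kappa(I_d)=d^2/(2d+4)$.

Let $A_l,\alpha_l$ correspond to $Q_l$. Nodes with $Q_l=0$ never transmit. Every other node $l$ transmits $u_l(1)$ at time $1$. With $\sigma_l$ its latest transmission time, it monitors
\[
w_l=Q_l^{-1/2}G^{-1}\big(u_l(t)-u_l(\sigma_l)\big),
\]
where the inverse is taken on the range of $Q_l$. It transmits $u_l(t)$ whenever $w_l^\top A_lw_l\ge\alpha_lh(t)/t$. Node $n$ outputs $x_n(t)=G^{-1}\big(u_n(t)+\sum_{l\ne n}u_l(\sigma_l)\big)$.

\section{Main Results}

Assumptions \ref{m1}--\ref{m3} are in force throughout. The first result strengthens the consistency, rate and normality theorems of \cite{SJK}.

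\begin{Theorem}\label{T1}
There is $h_0>0$, depending only on the graph and the $G_n$, with the following property. If $\lim h<h_0$, then \GRADE{} has $\C_t\sim\Phi_h(t)$, and
\[
\frac{\tr G^{-1}}t-\varepsilon_t\le\E_\theta\|x_n(t)-\theta\|^2\le\frac{\tr G^{-1}+c\,h(t)}t+\varepsilon_t,\qquad\varepsilon_t=\frac{c(1+\|\theta\|^2)}{t^2},
\]
where $c$ does not depend on $t$ or $\theta$. Also $\|x_n(t)-\theta\|=O(\sqrt{\log\log t/t})$ almost surely. In particular:
\begin{itemize}
\item[(a)] If $h<h_0$ is constant, then $\C_t=\Theta(\log t)$ and the MSE is $\Theta(1/t)=\Theta\big((1+h)^{-\C_t}\big)$.
\item[(b)] If $h\to0$, then $\sqrt t\,(x_n(t)-\theta)\Rightarrow\mathcal N(0,G^{-1})$.
\end{itemize}
\end{Theorem}

The next result gives the order of the minimal cost at every admissible accuracy. Its lower bound holds on arbitrarily small balls, so it is not caused by searching a large parameter set.

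\begin{Theorem}\label{T2}
Let $\eta$ be admissible.
\begin{itemize}
\item[(a)] A tree protocol attains $\eta$ on $\R^M$ with $\C_t=O(\Phi_\eta(t))$.
\item[(b)] For Gaussian noise, every protocol that attains $\eta$ on an open ball has $\C_t=\Omega(\Phi_\eta(t))$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor}
Let the noise be Gaussian and let $\B$ be an open ball. An MSE of $O(1/t)$ at all nodes, uniformly on $\B$, requires $\C_t=\Omega(\log t)$. An MSE of $(1+o(1))\tr G^{-1}/t$ requires $\C_t/\log t\to\infty$. Conversely, if $g(t)/\log t\to\infty$, then \GRADE{} achieves the latter MSE with $\C_t\le g(t)$ for all large $t$.
\end{Corollary}

Table~\ref{tab} lists some cases. In particular, asymptotic efficiency needs only slightly more than logarithmic cost on every connected graph.

\begin{table}[h]
\centering
\caption{Accuracy and the minimal cost over all protocols (Gaussian noise).}\label{tab}
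\medskip
\begin{tabular}{lll}
\textbf{Target MSE}&\textbf{Efficient}&\textbf{Minimal $\C_t$}\\\hline
$O(t^{-p})$, $0<p<1$&no&$\Theta(\log\log t)$\\
$O(1/t)$&no&$\Theta(\log t)$\\
$\tr G^{-1}/t+O(1/(t\log t))$&yes&$\Theta(\log^2t)$\\
$\tr G^{-1}/t+O(t^{-1-\delta})$, $0<\delta<1$&yes&$\Theta(t^\delta)$\\\hline
\end{tabular}
\end{table}

We now turn to leading constants. Define
\[
K=\max_n\sum_{l\ne n}\kappa(Q_l),\qquad V=\max_n\sum_{l\ne n}\tr Q_l .
\]
Neither depends on the graph. Both are positive because $G_n\neq G$, and $V\le6K$ by \eqref{kb}.

\begin{Theorem}\label{T3}
Let $\eta$ be admissible with $\eta\to0$, let the noise be Gaussian, and let $\epsilon>0$.
\begin{itemize}
\item[(a)] On any graph, every protocol that attains $\eta$ on an open ball has $\liminf\C_t/\Phi_\eta(t)\ge K$.
\item[(b)] On the complete graph, a threshold protocol attains $\eta$ on $\R^M$ with $\limsup\C_t/\Phi_\eta(t)\le K+\epsilon$.
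\item[(c)] On any connected graph, a tree protocol attains $\eta$ on $\R^M$ with $\limsup\C_t/\Phi_\eta(t)\le V+\epsilon\le6K+\epsilon$. This part holds for any noise satisfying \ref{m1}.
\item[(d)] If node $n$ has degree one, then (a) also holds with $K$ replaced by $\kappa\big(\sum_{l\ne n}Q_l\big)$.
\end{itemize}
\end{Theorem}

Part (d) shows that no exact constant can be valid for all graphs. Take $N=M\ge3$, $H_n=e_n^\top$ and $\Sigma_n=1$. The optimal constant is $(M-1)/6$ on the complete graph. On any tree it is at least $(M-1)^2/(2M+2)$, which is larger by the factor $3(M-1)/(M+1)$.

The last result is exact in the logarithmic regime. Define
\[
T(a)=2\int_0^ae^{-y^2/2}\int_0^ye^{z^2/2}\,dz\,dy=2a^2\int_0^1\!\!\int_0^1s\,e^{-a^2s^2(1-r^2)/2}\,dr\,ds .
\]
The second form shows that $a^2/T(a)$ increases continuously from $1$ to $\infty$ as $a$ runs over $(0,\infty)$.

\begin{Theorem}\label{T4}
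Let $N=M$, let $M_n=1$ for all $n$, and let the noise be Gaussian. Given a constant $\eta>0$, let $a>0$ solve
\[
\eta=V\Big(\frac{a^2}{T(a)}-1\Big).
\]
On any graph, every protocol that attains $\eta$ on $\R^M$ has $\C_t\ge\log t/T(a)-O(1)$. On the complete graph, for each $\epsilon>0$, a threshold protocol attains $\eta$ on $\R^M$ with $\limsup\C_t/\log t\le1/T(a)+\epsilon$.
\end{Theorem}

The optimal coefficient $1/T(a)$ is asymptotic to $V/(6\eta)=K/\eta$ as $\eta\to0$, in agreement with Theorem~\ref{T3}. It is asymptotic to $1/\log\eta$ as $\eta\to\infty$.

\section{Conclusion}

A logarithmic number of transmissions is necessary and sufficient for the $1/t$ MSE rate. A superlogarithmic number is necessary and sufficient for asymptotic efficiency. The function $\Phi_\eta$ gives the order of the minimal cost at every admissible accuracy. Two questions about constants remain open: the exact graph-dependent constant in $[K,V]$ for a general graph, and the exact curve for constant $\eta$ when sensors are redundant or vector-valued. As in \cite{SJK}, we count transmissions and not bits.

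\appendix
\section{Proofs}

\noindent\textbf{Proof sketch of Theorem \ref{T1}.} The recursion is a stable linear system whose equilibrium is the oracle estimate. By (O), its lag behind the oracle is uncorrelated with the oracle's error, apart from a small transient.

\medskip\noindent\textbf{Proof sketch of Theorems \ref{T2}--\ref{T4}.} Given everything that has been transmitted, the data of different nodes remain independent. The excess MSE therefore dominates a sum of tracking errors, one per sender. Symmetrization shows that silence cannot reduce these errors, and optimal stopping bounds them in terms of the number of transmissions. The threshold protocol matches these bounds. Low accuracies are handled by a separate anti-concentration argument.

\medskip
We write $c$ for constants that may change from line to line, and $|x|_Q^2=x^\top Qx$. Besides the central limit theorem, the law of the iterated logarithm and It\^o's formula, we use two published results.
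\begin{itemize}
\item \emph{Riesz's inequality} \cite[Ch.~3]{LL}. If $f,g,k\ge0$ on $\R$ vanish at infinity, then $\iint f(x)g(x-y)k(y)\le\iint f^*(x)g^*(x-y)k^*(y)$. Here $*$ denotes symmetric decreasing rearrangement.
\item \emph{The regenerative limit theorem} \cite[Ch.~VI]{Asm}. Let $\xi$ be a right-continuous regenerative process whose cycle length $\tau$ is nonlattice with finite mean. For bounded continuous $g$, $\E g(\xi(v))\to\E\int_0^\tau g(\xi(r))\,dr/\E\tau$ as $v\to\infty$, where the integral is over one cycle.
\end{itemize}

\subsection{Analysis of \GRADE}

Let $\mathbf G=\operatorname{diag}(G_n)$. Let $\mathbf D$ and $\mathbf L$ be the degree and Laplacian matrices tensored with $I_M$. The signless Laplacian $\mathbf S=2\mathbf D-\mathbf L$ is positive semidefinite. In stacked form, \eqref{alg1}--\eqref{alg2} read
\[
(\mathbf G+2\mathbf D)x^k=\mathbf Sx^{k-1}-p^{k-1}+u(t_k),\qquad p^k=p^{k-1}+\mathbf Lx^k .
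\]
Thus $z^k=(x^k,p^k)$ obeys a linear recursion $z^k=Fz^{k-1}+Bu(t_k)$ on the space $\R^{NM}\times\operatorname{range}\mathbf L$.

\begin{Lemma}\label{stab}
On this space, $F$ has spectral radius less than one.
\end{Lemma}

\begin{proof}
Suppose that $(x,p)$ is a complex eigenvector with eigenvalue $\lambda$, where $|\lambda|\ge1$. Then
\[
\lambda(\mathbf G+\mathbf L+\mathbf S)x=\mathbf Sx-p,\qquad(\lambda-1)p=\lambda\mathbf Lx .
\]
If $\lambda=1$, then $\mathbf Lx=0$, so $x=\mathbf 1\otimes v$ and $p=-\mathbf Gx$. The blocks of $p$ sum to zero, so $Gv=0$. Hence $x=p=0$.

If $\lambda\ne1$, put $w=1-1/\lambda$, which has positive real part. Eliminating $p$ gives $(\mathbf G+w^{-1}\mathbf L+w\mathbf S)x=0$. Multiply by $x^*$ and take real parts. Since $\mathbf L+\mathbf S=2\mathbf D\succ0$, we get $x=0$, and then $p=0$. Both cases contradict $(x,p)\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
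Choose $\nu\in(0,1)$ with $\|F^j\|\le c\nu^j$, and put $h_0=\nu^{-1/2}-1$. Since $t_{k+1}/t_k\to1+\lim h<\nu^{-1/2}$,
\begin{equation}\label{gr}
t_k/t_j\le c\,\nu^{-(k-j)/2}\qquad(j\le k).
\end{equation}
For a constant input $u$, the recursion has the fixed point $z_*(u)=(x_*,u-\mathbf Gx_*)$, where $x_*=\mathbf 1\otimes G^{-1}\sum_nu_n$. It is linear in $u$. Induction gives
\[
z^k-z_*(u(t_k))=-F^kz_*(u(1))-\sum_{j=2}^kF^{k-j+1}z_*\big(u(t_j)-u(t_{j-1})\big).
\]
For $t_k\le t<t_{k+1}$ we can therefore write $x_n(t)-\hth(t)=R_0+R$. Here $R_0$ is a block of $-F^kz_*(u(1))$, and $R$ is linear in the increments of $u$ between the times $t_1,\dots,t_k,t$.

By \eqref{gr}, $\nu^k\le ct^{-2}$, so $\E\|R_0\|^2\le c(1+\|\theta\|^2)t^{-4}$. By (O), $R$ has mean zero, is uncorrelated with $\hth(t)$, and satisfies
\[
\E\|R\|^2\le c\sum_{j=1}^k\nu^{2(k-j)}\Big(\frac1{t_j}-\frac1{t_{j+1}}\Big)\le c\sum_{j=1}^k\nu^{2(k-j)}\frac{h(t_j)}{t_j}\le c\,\frac{h(t)}t .
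\]
The last step uses $h(t_j)/t_j\le(t_k/t_j)^2h(t_k)/t_k$ and \eqref{gr}. Thus $\E\|\hth(t)-\theta+R\|^2=\tr G^{-1}/t+\E\|R\|^2$. By Cauchy--Schwarz, adding $R_0$ changes this by at most $\varepsilon_t$. This proves the MSE bounds.

If $h\to0$, then $\sqrt t\,(x_n(t)-\hth(t))\to0$ in $L^2$. The central limit theorem for $\hth(t)$ gives (b).

With $\bar u=\E u(1)$ we also have
\[
z^k-z_*(\bar u)=-F^kz_*(\bar u)+\sum_{j\le k}F^{k-j}B(u(t_j)-\bar u).
\]
The law of the iterated logarithm for $u$, together with \eqref{gr}, gives the almost sure rate.

Finally, $\C_t=k$ for $t_k\le t<t_{k+1}$, and $\Phi_h(t_{k+1})-\Phi_h(t_k)\to1$. So $\C_t\sim\Phi_h(t)$. For constant $h$ we have $(1+h)t_k\le t_{k+1}\le(1+h)t_k+1$. Hence $t_k=\Theta((1+h)^k)$, which gives (a).
\end{proof}

\subsection{Reduction to a Single Sender}

Let $Y_l$ be the entire data stream of node $l$. Let $\Pi_t$ consist of the seed and all messages and silences in the network up to time $t$. Let $\F^l_t$ be generated by the seed, all $Y_m$ with $m\ne l$, and $y_l(1),\dots,y_l(t)$.

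Given a filtration $(\F_r)$ and adapted transmission times, call a sequence $(m_r)$ \emph{silence-predictable} if the following holds. For all $s\le r$ there is an $\F_s$-measurable $m_r^s$ that equals $m_r$ whenever no transmission occurs in $(s,r]$.

\begin{Lemma}\label{rect}
Suppose that $Y_1,\dots,Y_N$ are independent.
\begin{itemize}
\item[(i)] Let $X_l$ be a square-integrable function of $Y_l$, and let $x$ be a function of $(\Pi_t,Y_n)$. Then
\[
\E\Big\|x-\sum_lX_l\Big\|^2\ge\sum_{l\ne n}\E\big\|X_l-\E[X_l\mid\Pi_t]\big\|^2 .
\]
\item[(ii)] If $m_r$ is a function of $\Pi_r$ for each $r$, then $(m_r)$ is silence-predictable for $(\F^l_r)$ and the transmissions of node $l$.
\end{itemize}
\end{Lemma}

\begin{proof}
Reveal the entries of $\Pi_t$ in time order, starting with the seed. Each later entry is a function of the earlier entries and of a single $Y_l$. Conditioning on such an entry preserves the conditional independence of $Y_1,\dots,Y_N$. So these are independent given $\Pi_t$. The sum in (i) is therefore the least possible MSE for estimating $\sum_lX_l$ from $(\Pi_t,Y_n)$.

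For (ii), run the protocol with node $l$ muted after time $s$. The resulting transcript is $\F^l_s$-measurable. It agrees with $\Pi_r$ whenever $l$ is silent in $(s,r]$.
\end{proof}

\begin{Lemma}\label{track}
Let $(X_r)$, $r_0\le r\le r_1$, be an adapted process in $\R^d$. Suppose that $X_{r+1}-X_r\sim\mathcal N(0,\sigma_r^2I)$ is independent of $\F_r$, with $\sigma_r>0$. Let $Q\succ0$, and let the real numbers $\rho_r$ and $\lambda$ satisfy
\begin{equation}\label{hyp}
\E\sum_{r=s}^{\tau-1}\big(\rho_r-|X_r-X_s|_Q^2\big)\le\lambda
\end{equation}
for every $s$ and every stopping time $\tau\in[s,r_1]$ of the process $(X_r-X_s)_{r\geq s}$. If $(m_r)$ is silence-predictable and $J$ is the number of transmissions in $(r_0,r_1)$, then
\[
\sum_{r=r_0}^{r_1-1}\E|X_r-m_r|_Q^2\ge\sum_{r=r_0}^{r_1-1}\rho_r-\lambda(1+\E J).
\]
\end{Lemma}

\begin{proof}
Rotate so that $Q$ is diagonal. For a deterministic sequence $m$, define $U^m_{r_1}=0$ and
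\[
U^m_r=(W^m_r)_+,\qquad W^m_r(x)=\rho_r-|x-m_r|_Q^2+\E\,U^m_{r+1}(x+\sigma_rZ),\qquad Z\sim\mathcal N(0,I).
\]
The $U^m_r$ are continuous with compact support. They are the value functions for optimally stopping the sum of the rewards $\rho_r-|X_r-m_r|_Q^2$. In particular, $U^0_s(0)\le\lambda$ by \eqref{hyp}. We claim that
\begin{equation}\label{sym}
U^m_s(x)\le U^0_s(0)\qquad\text{for all }m,\ s,\ x .
\end{equation}

Single out one coordinate and write $x=(\xi,y)$. Let $m'$ be $m$ with this coordinate set to zero at all times. Convolution of symmetric decreasing functions on $\R$ is symmetric decreasing. So, by backward induction, $U^{m'}_r(\cdot,y)$ is symmetric decreasing for each $y$.

For a bounded measurable $E\subset\R$, let $E^*$ be the centered interval of the same measure. We show by backward induction that, for all $y$ and $E$,
\begin{equation}\label{maj}
\int_EU^m_r(\xi,y)\,d\xi\le\int_{E^*}U^{m'}_r(\xi,y)\,d\xi .
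\end{equation}
Put $E_1=\{\xi\in E:W^m_r(\xi,y)>0\}$, and let $\varphi$ be the $\mathcal N(0,\sigma_r^2)$ density. For each $y'$,
\[
\int_{E_1}\varphi*U^m_{r+1}(\cdot,y')\le\int(1_{E_1^*}*\varphi)\,\big(U^m_{r+1}(\cdot,y')\big)^*\le\int(1_{E_1^*}*\varphi)\,U^{m'}_{r+1}(\cdot,y').
\]
The first step is Riesz's inequality. The second uses \eqref{maj} at time $r+1$, since $1_{E_1^*}*\varphi$ is a mixture of indicators of centered intervals. Average this inequality over $y'$ with the Gaussian kernel centered at $y$. Also, the integral of $-|x-m_r|_Q^2$ over $\xi\in E_1$ is at most that of $-|x-m'_r|_Q^2$ over $\xi\in E_1^*$. Together these give
\[
\int_EU^m_r=\int_{E_1}W^m_r\le\int_{E_1^*}W^{m'}_r\le\int_{E^*}U^{m'}_r ,
\]
which is \eqref{maj}. Shrinking $E$ to a point yields $U^m_s(\xi,y)\le U^{m'}_s(0,y)$. Repeating this for every coordinate proves \eqref{sym}.

Now let $\tau_s$ be the first transmission after $s$, capped at $r_1$. Then
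\[
\sum_r\big(\rho_r-|X_r-m_r|_Q^2\big)=\sum_{s=r_0}^{r_1-1}1\{s=r_0\text{ or a transmission occurs at }s\}\sum_{r=s}^{\tau_s-1}\big(\rho_r-|X_r-m^s_r|_Q^2\big).
\]
Given $\F_s$, the indicator and the sequence $m^s$ are fixed. By \eqref{sym}, the inner sum has conditional mean at most $\lambda$. Taking expectations finishes the proof.
\end{proof}

\begin{Lemma}\label{stop}
Let $Q\succ0$, and let $A,\alpha$ be as in \eqref{A}. Let $X$ be a standard Brownian motion from $0$, and let $b>0$. For every stopping time $\tau$ with finite mean,
\[
\E\int_0^\tau\big(2\alpha b-|X_v|_Q^2\big)dv\le b^2 .
\]
Equality holds for the exit time of $\{x^\top Ax<b\}$, which has mean $b/\alpha$.
\end{Lemma}

\begin{proof}
The function $f(x)=(b-x^\top Ax)_+^2$ has a Lipschitz gradient, so It\^o's formula applies to it. Inside the ellipsoid, \eqref{A} gives $\frac12\Delta f=|x|_Q^2-2\alpha b$. Outside it, $\frac12\Delta f=0\le|x|_Q^2-2\alpha b$, because $Q\succeq2\alpha A$. Hence the expectation is at most $f(0)-\E f(X_\tau)\le b^2$, with equality at the exit time. The mean exit time follows from the martingale $X_v^\top AX_v-\alpha v$.
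\end{proof}

\subsection{Analysis of the Threshold Protocol}

Let $\mathcal L=\frac12\frac{d^2}{dz^2}+\frac z2\frac d{dz}$. Direct differentiation gives
\begin{equation}\label{gen}
\mathcal LT=1,\qquad\mathcal Lz^2=1+z^2,
\end{equation}
where $T$ is extended as an even function.

\begin{Lemma}\label{thr}
Let the noise be Gaussian. Fix a node $l$ with $Q=Q_l\ne0$. Let $w(t)$ be the value of $w_l$ after the decision at time $t$, and let $J_t$ be the number of its transmissions up to $t$.
\begin{itemize}
\item[(i)] If $h\to0$ is admissible, then $\E|w(t)|_Q^2\sim\kappa(Q)h(t)/t$ and $\E J_t\le(1+o(1))\Phi_h(t)$.
\item[(ii)] If $Q$ has rank one and $h\equiv a^2$, then $t\,\E|w(t)|_Q^2\to(a^2/T(a)-1)\tr Q$ and $\E J_t\le(1+o(1))\log t/T(a)$.
\end{itemize}
Moreover, for any $h$, the threshold protocol satisfies
\begin{equation}\label{mse}
\E_\theta\|x_n(t)-\theta\|^2=\frac{\tr G^{-1}}t+\sum_{l\ne n}\E|w_l(t)|_{Q_l}^2 .
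\end{equation}
\end{Lemma}

\begin{proof}
Work on the range of $Q$. By (O) and Gaussianity, $w$ receives an independent $\mathcal N\big(0,I/(t(t+1))\big)$ increment at step $t+1$, and is reset to $0$ at each transmission. Its law is symmetric and does not depend on $\theta$. The $w_l(t)$ are independent of each other and of $\hth(t)$. Since $x_n(t)-\hth(t)=-\sum_{l\ne n}Q_l^{1/2}w_l(t)$, we obtain \eqref{mse}.

\emph{The error.} Fix $R>0$ and condition on $w(t_0)$. In case (i), take $t_0=t-\lfloor Rth(t)\rfloor$ and multiply $w$ by $\sqrt{t/h(t)}$. In case (ii), take $t_0=\lfloor te^{-R}\rfloor$ and multiply $w$ by $\sqrt t$. On $[t_0,t]$, the rescaled process is a Brownian motion that is inspected on a grid and reset when found beyond a threshold. As $t\to\infty$, the mesh tends to zero, the duration converges, and the thresholds converge uniformly.

Let $\xi$ be the limiting process under continuous inspection.
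\begin{itemize}
\item In case (i), $\xi$ is a Brownian motion run for time $R$ and reset on hitting $\{x^\top Ax=\alpha\}$.
\item In case (ii), pass to $\sqrt s\,w(s)$ and the clock $\log s$. Then $\xi$ is the diffusion with generator $\mathcal L$, run for time $R$ and reset on hitting $\pm a$.
\end{itemize}
Drive all these processes by one Brownian motion, and let the starting points converge. Almost surely, $\xi$ has finitely many resets and none at the final time, and the driving path crosses the boundary immediately after each hit. By induction on the resets, the reset times and the final value converge almost surely. The starting points and final values are bounded. By compactness, every limit point of the rescaled $\E|w(t)|_Q^2$ therefore lies between the infimum and the supremum of $\E|\xi(R)|_Q^2$ over starting points.

The process $\xi$ is regenerative, and its cycle length has no atoms. From any starting point, the first reset time has mean at most that of a cycle. So the regenerative limit theorem applies as $R\to\infty$, uniformly in the starting point. In case (i), Lemma~\ref{stop} with $b=\alpha$ gives $\E\tau=1$ and $\E\int_0^\tau|\xi|_Q^2=\alpha^2=\kappa(Q)$. In case (ii), \eqref{gen} and Dynkin's formula give $\E\tau=T(a)$ and $\E\int_0^\tau\xi^2=a^2-T(a)$. This proves both error statements.

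\emph{The cost.} Put $b(t)=\alpha h(t)/t$ and $q(t)=\E\,w(t)^\top Aw(t)$, so that $0\le q(t)\le b(t)$ and $q(1)=0$. A reset at time $t+1$ lowers $w^\top Aw$ by at least $b(t+1)$. Hence
\[
b(t+1)\,\PP(\text{transmission at }t+1)\le q(t)-q(t+1)+\frac\alpha{t(t+1)} .
\]
Summation by parts gives
\[
\E J_t\le1+\sum_{s<t}\left[\frac1{s\,h(s+1)}+q(s)\Big(\frac1{b(s+1)}-\frac1{b(s)}\Big)\right].
\]
In case (i), the first terms sum to $(1+o(1))\Phi_h(t)$. The second term is at most $b(s)/b(s+1)-1=O(1/s)$, and $\log t=o(\Phi_h(t))$. In case (ii), the summand equals $(1/s+\E w(s)^2)/a^2\sim1/(sT(a))$.
\end{proof}

\subsection{Optimal Rates and Constants}

For the tree protocol, $x_n(t)-\hth(t)=G^{-1}\sum_{l\ne n}(u_l(s)-u_l(t))$, where $s$ is the epoch in use at time $t$. By (O),
\begin{equation}\label{tree}
\E_\theta\|x_n(t)-\theta\|^2\le\frac{\tr G^{-1}}t+V\,\E\Big(\frac1s-\frac1t\Big).
\end{equation}

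\begin{proof}[Proof of Theorem \ref{T3}]
(a) Fix $n$ with $\sum_{l\ne n}\kappa(Q_l)=K$. Choose a smooth prior density $\pi$, compactly supported in the ball, with $I_\pi=\int\|G^{-1}\nabla\pi\|^2/\pi<\infty$. Write $\E_\pi$ for expectation with $\theta\sim\pi$.

\emph{Step 1: the estimate must track the oracle.} Let $\Delta=x_n(t)-\hth(t)$ and $D(t)=\E_\pi\|\Delta\|^2$. The likelihood of the data up to $t$ satisfies $\nabla_\theta\log p_\theta=tG(\hth(t)-\theta)$. Integrating by parts in $\theta$, as in the van Trees inequality \cite{GiL}, gives
\[
\E_\pi\big[\Delta^\top(\hth(t)-\theta)\big]=-t^{-1}\E_\pi\big[\Delta^\top G^{-1}\nabla\log\pi(\theta)\big].
\]
Expanding $\|x_n(t)-\theta\|^2$ and applying Cauchy--Schwarz yields $\eta(t)/t\ge D(t)-2\sqrt{I_\pi D(t)}/t$ for large $t$. Since $t\eta(t)\to\infty$,
\begin{equation}\label{D}
D(t)\le(1+o(1))\,\eta(t)/t .
\end{equation}

\emph{Step 2: one sender on one window.} Fix $\theta$ and put $X_l(r)=rG^{-1}(u_l(r)-G_l\theta)$. This is a Gaussian random walk with step covariance $Q_l$, and $r(\hth(r)-\theta)=\sum_lX_l(r)$. By Lemma~\ref{rect}(i),
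\begin{equation}\label{split}
r^2\,\E_\theta\|x_n(r)-\hth(r)\|^2\ge\sum_{l\ne n}e_l(r),\qquad e_l(r)=\E_\theta\big\|X_l(r)-\E_\theta[X_l(r)\mid\Pi_r]\big\|^2 .
\end{equation}
For $Q_l\neq0$, write $X_l=Q_l^{1/2}X$, where $X$ is a standard Gaussian walk on the range of $Q_l$. Interpolate $X$ by a Brownian motion. Given the path up to $r$, the conditional mean of $\int_r^{r+1}|X_v-X_s|_{Q_l}^2dv$ is $|X_r-X_s|_{Q_l}^2+\frac12\tr Q_l$. So Lemma~\ref{stop} gives \eqref{hyp} with $\rho_r=2\alpha_lb-\frac12\tr Q_l$ and $\lambda=b^2$, for every $b>0$.

Consider a window of $\ell$ consecutive steps. Apply Lemma~\ref{track}, using Lemma~\ref{rect}(ii), and average over $\pi$. If $c_l$ is the $\E_\pi$-mean number of transmissions of $l$ in the window, then
\[
\sum_r\int e_l(r)\,d\pi+\tfrac12\ell\tr Q_l\ge\sup_{b>0}\big[2\alpha_lb\ell-b^2(1+c_l)\big]=\frac{\kappa(Q_l)\,\ell^2}{1+c_l}.
\]

\emph{Step 3: summing.} Use the windows $[s_j,s_{j+1})$, where $s_1=1$ and $s_{j+1}-s_j=\ell_j=\lceil s_j\sqrt{\eta(s_j)}\rceil$. Then $\ell_j/s_j\to0$. Write $c_{l,j}$ for the value of $c_l$ in window $j$. Step 2, \eqref{D}, \eqref{split} and $s_j\eta(s_j)\to\infty$ give
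\[
\sum_{l\ne n}\frac{\kappa(Q_l)}{1+c_{l,j}}\le(1+o(1))\frac{s_j\eta(s_j)}{\ell_j}.
\]
By Cauchy--Schwarz,
\[
\sum_{l\ne n}\frac{\kappa(Q_l)}K(1+c_{l,j})\ge(1-o(1))\frac{K\ell_j}{s_j\eta(s_j)}\sim K\big(\Phi_\eta(s_{j+1})-\Phi_\eta(s_j)\big).
\]
The right side is asymptotic to $K\eta(s_j)^{-1/2}\to\infty$, so the additive $1$ is negligible. The weights $\kappa(Q_l)/K$ sum to one. Summing over $j$ gives $\C_{s_j}\ge(1-o(1))K\Phi_\eta(s_j)$. Finally, $\Phi_\eta(s)\ge c/\eta(s)$ for $s\geq2$, by integrating over $[s/2,s]$. Hence $\Phi_\eta(s_{j+1})/\Phi_\eta(s_j)\to1$, and the bound extends to all $t$.

\smallskip
(b) Take $h=\eta/(K+\epsilon)$ and apply Lemma~\ref{thr}(i) with \eqref{mse}.

\smallskip
(c) Take $h=2\eta/(V+\epsilon)$ and $\Psi(t)=\int_1^tds/(s\,h(s))$. Use the epoch times $\lceil\Psi^{-1}(k+U)\rceil$, where $U$ is uniform on $[0,1]$. The cost is at most $2\Psi(t)+O(1)\sim(V+\epsilon)\Phi_\eta(t)$.

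For large $t$, let $\sigma$ be the last unrounded epoch time not exceeding $t-2N$. Then $\Psi(t-2N)-\Psi(\sigma)$ is uniform on $[0,1]$. Also $\Psi'\ge1/(th(t))$ on $[1,t]$. Hence $t-s\le th(t)+2N=o(t)$ and $\E(t-s)\le\frac12th(t)+2N$. The last term of \eqref{tree} is therefore at most $(1+o(1))Vh(t)/(2t)$, which is eventually below $\eta(t)/t$.

\smallskip
(d) Let $l$ be the only neighbor of $n$, and treat all nodes other than $n$ as one sender. The walk $\sum_{m\ne n}X_m$ has step covariance $\sum_{m\ne n}Q_m$. Let $\F_r$ be generated by the seed, $Y_n$, and all other data up to time $r$. Node $n$ hears only $l$, so $m_r=r(x_n(r)-\theta)-X_n(r)$ is silence-predictable for the transmissions of $l$. Its error as an estimate of the walk is exactly $r(x_n(r)-\hth(r))$. Projecting $m_r$ on the range of the step covariance only reduces this error. Steps 1--3 now apply with this single sender.
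\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
If $\eta\to0$, both parts follow from Theorem~\ref{T3}. If $\eta$ decreases to a positive limit, we may replace it by a smaller constant in (a) and by a larger constant in (b). So assume that $\eta$ is nondecreasing.

\smallskip
(a) Use the epochs $s_1=1$, $s_{k+1}=s_k+\lceil s_k\eta(s_k)/(2V)\rceil$. If epoch $s_k$ is in use at time $t$, then $t\le s_{k+1}+2N$. For large $k$ this gives $V(t-s_k)/s_k\le\eta(t)$. By \eqref{tree}, the protocol attains $\eta$.

Put $r_k=\log(s_{k+1}/s_k)$. Then $\log(1+\eta(s_k))\le cr_k$. Admissibility gives $\log(1+\eta(s_{k+1}))\le(c+1)r_k$. Hence $\Phi_\eta(s_{k+1})-\Phi_\eta(s_k)\ge1/(c+1)$, and the number of epochs up to $t$ is $O(\Phi_\eta(t))$.

\smallskip
(b) Fix $n$ and a unit vector $v$ with $H_nv=0$. Let $\theta=\theta_0+av$, where $a$ is uniform on an interval $I$ chosen so that $\theta$ lies in the ball. For $s<t$, let $S$ be the event that no neighbor of $n$ transmits in $(s,t]$.

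On $S$, the estimate $x_n(t)$ equals a function $\tilde x$ of the seed, all data up to time $s$, and the later data of node $n$. The law of these later data does not depend on $a$. The data up to $s$ have a sufficient statistic $Z\sim\mathcal N(a,1/(s\,v^\top Gv))$, with density $p_a$. Thus $\tilde x$ is a randomized function of $Z$. Integrating first over $a$,
\[
\PP\big(|v^\top(\tilde x-\theta_0)-a|\le\delta\big)\le\frac{2\delta}{|I|}\int\sup_{a\in I}p_a(z)\,dz\le c_1\delta\sqrt s .
\]
Take $\delta=1/(4c_1\sqrt s)$. For large $t$, Markov's inequality gives
\[
\PP(S)\le\frac14+\frac{\tr G^{-1}+\eta(t)}{t\delta^2}\le\frac14+c_2\,\frac{s\,\eta(t)}t\le\frac14+c_2\,\eta(s)\Big(\frac st\Big)^{1-\beta}.
\]
We may assume $c_2\ge1$. Start from a large $s_1$ and define
\[
s_{j+1}=\big\lceil s_j\,\big(4c_2(1+\eta(s_j))\big)^{1/(1-\beta)}\big\rceil .
\]
With probability at least $1/2$, some neighbor of $n$ transmits in $(s_j,s_{j+1}]$. So $d_n\C_{s_{j+1}}\ge j/2$. On the other hand,
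\[
\Phi_\eta(s_{j+1})-\Phi_\eta(s_j)\le\frac{\log(s_{j+1}/s_j)}{\log(1+\eta(s_j))}\le c .
\]
Hence $\C_t=\Omega(\Phi_\eta(t))$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first claim is Theorem~\ref{T2}(b) with constant $\eta$. Any finite nonnegative sequence $\varepsilon(s)\to0$ is dominated by the admissible function
\[
\eta(t)=\sup_{s\in\mathbb N}\big(\varepsilon(s)+1/s\big)\min\{1,\sqrt{s/t}\},
\]
which decreases to zero. For such $\eta$ we have $\Phi_\eta(t)/\log t\to\infty$, which gives the second claim. For the converse, choose in the same way an admissible $h\to0$ with $h(t)\ge2\log t/g(t)$ for large $t$. Then $\Phi_h(t)\le\log t/\log(1+h(t))\le(\frac12+o(1))g(t)$, and Theorem~\ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
For the upper bound, apply Lemma~\ref{thr}(ii) and \eqref{mse} with a threshold slightly smaller than $a$.

For the lower bound, put $\phi_l=\Sigma_l^{-1/2}H_l\theta$. By \ref{m2}, the map $\theta\mapsto\phi$ is invertible. So $\theta=\sum_l\phi_lg_l$ for some vectors $g_l$, and $Q_l=g_lg_l^\top$. Give the $\phi_l$ independent $\mathcal N(0,1)$ priors. The streams $Y_l$ are then independent under the joint law.

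Let $X_l(r)=\E[\phi_l\mid y_l(1),\dots,y_l(r)]$. Its increment at step $r+1$ is independent of $\F^l_r$ and has law $\mathcal N\big(0,\frac1{r+1}-\frac1{r+2}\big)$. Given all data up to $r$, the parameter $\theta$ has mean $\sum_lX_l(r)g_l$ and covariance $G^{-1}/(r+1)$. Put $e_l(r)=\E\big(X_l(r)-\E[X_l(r)\mid\Pi_r]\big)^2\le1$. By Lemma~\ref{rect}(i),
\[
\E\|x_n(r)-\theta\|^2\ge\frac{\tr G^{-1}}{r+1}+\sum_{l\ne n}e_l(r)\tr Q_l .
\]
Choose $n$ with $\sum_{l\ne n}\tr Q_l=V$. Summing over $r$ gives
\begin{equation}\label{sum}
\sum_{l\ne n}\tr Q_l\sum_{r\le t}e_l(r)\le\eta\log t+O(1).
\end{equation}

Define $\rho$ by $1+\rho=2a/T'(a)$. Let
\[
f(z)=z^2-a^2+(1+\rho)\big(T(a)-T(z)\big)\quad\text{for }|z|\le a,\qquad f(z)=0\quad\text{for }|z|>a .
\]
The ratio $T'(z)/z=2\int_0^1e^{-z^2(1-r^2)/2}dr$ is strictly decreasing for $z>0$. So $f'<0$ on $(0,a)$, and $f(a)=f'(a)=0$. Therefore $f\ge0$, $f'$ is Lipschitz, and
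\[
\lambda:=f(0)=(1+\rho)T(a)-a^2>0 .
\]
By \eqref{gen}, $\mathcal Lf=z^2-\rho$ on $(-a,a)$. In particular $a^2-\rho=\frac12f''(a-)\ge0$. It follows that $\mathcal Lf\le z^2-\rho$ almost everywhere on $\R$.

Interpolate $X=X_l$ by a continuous Gaussian martingale with $d\langle X\rangle_v=dv/(v+1)^2$. In the clock $\log(v+1)$, the process $\sqrt{v+1}\,(X_v-X_s)$ is a diffusion with generator $\mathcal L$, started at $0$. It\^o's formula for $f$ gives, for every bounded stopping time $\tau\geq s$,
\[
\E\int_s^\tau\Big(\frac\rho{v+1}-(X_v-X_s)^2\Big)dv\le\lambda .
\]
Thus \eqref{hyp} holds with $Q=1$ and
\[
\rho_r=\int_r^{r+1}\Big(\frac{\rho+1}{v+1}-\frac1{r+1}\Big)dv=\frac\rho r+O(r^{-2}).
\]
Lemmas~\ref{rect}(ii) and \ref{track} yield $\sum_{r\le t}e_l(r)\ge\rho\log t-\lambda\C_t-O(1)$. Insert this in \eqref{sum} and use $\eta/V=a^2/T(a)-1$. We obtain
\[
\lambda\,\C_t\ge\Big(1+\rho-\frac{a^2}{T(a)}\Big)\log t-O(1)=\frac\lambda{T(a)}\log t-O(1).\qedhere
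\]
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{Asm} S. Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.
\bibitem{AB} K. J. \AA str\"om and B. Bernhardsson. Comparison of Riemann and Lebesgue sampling for first order stochastic systems. \emph{IEEE Conf. Decision and Control}, 2002.
\bibitem{CMY} G. Cormode, S. Muthukrishnan and K. Yi. Algorithms for distributed functional monitoring. \emph{ACM Trans. Algorithms}, 2011.
\bibitem{Fel} G. Fellouris. Asymptotically optimal parameter estimation under communication constraints. \emph{Ann. Statist.}, 2012. arXiv:1102.0369.
\bibitem{GiL} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1995.
\bibitem{GL} E. Gobet and N. Landon. Almost sure optimal hedging strategy. \emph{Ann. Appl. Probab.}, 2014. arXiv:1405.4170.
\bibitem{GK} N. Guo and V. Kostina. Optimal causal rate-constrained sampling for a class of continuous Markov processes. arXiv:2002.01581.
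\bibitem{HMY} B. Hajek, K. Mitzel and S. Yang. Paging and registration in cellular networks: jointly optimal policies and an iterative algorithm. \emph{IEEE Trans. Inform. Theory}, 2008.
\bibitem{He} X. He, Y. Xing, J. Wu and K. H. Johansson. Event-triggered distributed estimation with decaying communication rate. arXiv:2103.06035.
\bibitem{Hen} T. Henningsson. \emph{Stochastic Event-Based Control and Estimation}. PhD thesis, Lund University, 2012.
\bibitem{KMP} S. Kar, J. M. F. Moura and H. V. Poor. Distributed linear parameter estimation: asymptotically efficient adaptive strategies. \emph{SIAM J. Control Optim.}, 2013. arXiv:1109.4960.
\bibitem{Ke} J. Ke, X. Lu, Y. Zhao and J.-F. Zhang. Signal-comparison-based distributed estimation under decaying average data rate communications. arXiv:2405.18694.
\bibitem{Li} X. Li, J. Liang, X. Chang and Z. Zhang. Statistical estimation and inference via Local SGD in federated learning. arXiv:2109.01326.
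\bibitem{LL} E. H. Lieb and M. Loss. \emph{Analysis}, 2nd ed. American Mathematical Society, 2001.
\bibitem{LM} G. M. Lipsa and N. C. Martins. Remote state estimation with communication costs for first-order LTI systems. \emph{IEEE Trans. Automat. Control}, 2011.
\bibitem{MSG} G. Mateos, I. D. Schizas and G. B. Giannakis. Distributed recursive least-squares for consensus-based in-network adaptive estimation. \emph{IEEE Trans. Signal Process.}, 2009.
\bibitem{Nay} A. Nayyar, T. Ba\c sar, D. Teneketzis and V. V. Veeravalli. Optimal strategies for communication and remote estimation with an energy harvesting sensor. arXiv:1205.6018.
\bibitem{SJK} A. K. Sahu, D. Jakovetic and S. Kar. Communication optimality trade-offs for distributed estimation. arXiv:1801.04050.
\bibitem{Shi} W. Shi, Q. Ling, K. Yuan, G. Wu and W. Yin. On the linear convergence of the ADMM in decentralized consensus optimization. \emph{IEEE Trans. Signal Process.}, 2014.
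\bibitem{Sol} T. Soleymani, J. S. Baras, S. Hirche and K. H. Johansson. Value of information in feedback control: global optimality. arXiv:2103.14012.
\bibitem{Spi} A. Spiridonoff, A. Olshevsky and I. Ch. Paschalidis. Communication-efficient SGD: from Local SGD to one-shot averaging. arXiv:2106.04759.
\end{thebibliography}
\end{document}
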